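\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem \ref{thm:spectrum}}
\newtheorem*{thmB}{Theorem \ref{thm:countable}}
\newtheorem*{thmC}{Theorem \ref{thm:comm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\ttp}{\mathbf{tt}}
\newcommand{\cf}{\operatorname{cf}}

\title{The Full Stability Spectrum of Acts with Pure Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in ZFC all cardinals in which the abstract elementary class of acts over a monoid with pure embeddings is stable. This removes both the set-theoretic hypothesis and the restriction on the cardinal from a theorem of Feigert, Herden, and Mazari-Armida, and answers one of their questions. The spectrum depends on the number of generators of left ideals and on one further invariant. We compute that invariant for every commutative monoid with a stable class, and we characterize the countable monoids whose class is $\aleph_0$-stable. As an application, we classify the limit models in every cardinal and decide which of them are pure injective.
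\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stability spectrum of an abstract elementary class (AEC) consists of the cardinals $\lambda$ such that there are at most $\lambda$ Galois types over each model of size $\lambda$. For first-order theories and finite diagrams, Shelah showed that a non-empty spectrum is the class of solutions of an equation $\lambda=\lambda_0+\lambda^{<\chi}$ \cite{Sh70,Sh90}. For tame AECs, Vasey proved an eventual version under a hypothesis on cardinal arithmetic \cite{Vasey}. When the class comes from algebra, one also wants to read off $\lambda_0$ and $\chi$ from the algebra.

We consider acts over a monoid $S$. Put $\kappa=|S|+\aleph_0$, and let $\gamma(S)$ be the least infinite cardinal such that each left ideal has fewer than $\gamma(S)$ generators. The monoid is \emph{LO} if its principal left ideals form a chain, and \emph{weakly noetherian} if $\gamma(S)=\aleph_0$. Mustafin \cite{Mustafin} used these conditions to describe first-order stability and superstability of acts. Mazari-Armida and Rosick\'y \cite{MR} proved that acts with embeddings are stable in $\lambda\geq 2^\kappa$ exactly when $\lambda^{<\gamma(S)}=\lambda$.

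The closest earlier work is that of Feigert, Herden, and Mazari-Armida \cite{FHM} on the class $\K$ of acts with \emph{pure} embeddings. Building on \cite{CFKMR}, they showed that $\K$ is stable exactly when $S$ is LO, and superstable exactly when $S$ is also weakly noetherian. Their spectrum theorem \cite[Theorem 3.17]{FHM} assumes a cardinal $\theta(\kappa)$ such that $\tau^\kappa\leq\mu$ whenever $\tau<\mu$ and $\mu\geq\theta(\kappa)$. It says that, for $S$ LO and $\lambda>\theta(\kappa)$, stability in $\lambda$ is equivalent to $\lambda^{<\gamma(S)}=\lambda$. They ask whether the assumption is needed \cite[Question 3.20]{FHM}. Cox \cite{Cox} treats certain subclasses of $\K$ at sufficiently closed cardinals. None of these results gives a stability cardinal of $\K$ below $2^\kappa$, even when $S$ is finite.

\subsection*{Summary of Paper}
In Section \ref{sec:prelim}, we reduce pp-formulas over an LO monoid to equations and certain formulas in one variable, which we call tree formulas. Let $\pi(S)\leq2^\kappa$ be the number of sets of tree formulas that occur as the type of an element. In Subsection \ref{sub:spectrum}, we count Galois types exactly and obtain the whole spectrum in ZFC.

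\begin{thmA}
Let $\lambda\geq|S|+\aleph_0$. Then $\K$ is stable in $\lambda$ if and only if $S$ is LO, $\lambda^{<\gamma(S)}=\lambda$, and $\lambda\geq\pi(S)$.
\end{thmA}

We prove the corresponding statement for each joint embedding class, or \emph{branch}, of $\K$. Most of the paper is then spent on evaluating $\pi(S)$. Subsection \ref{sub:countable} treats countable monoids.

\begin{thmB}
Let $S$ be countable. Then $\K$ is $\aleph_0$-stable if and only if $S$ is LO, has finitely many left ideals and countably many left congruences, and every tree type is realized in a finitely generated act. Otherwise, $\K$ has no stability cardinal below $2^{\aleph_0}$.
\end{thmB}

For commutative monoids, Subsection \ref{sub:comm} gives an answer in terms of $S$ alone. Let $c(S)$ be the number of congruences, and let $\nu(S)$ be the number of principal ideals not generated by an idempotent. The exceptional \emph{thin} monoids have finite $\nu(S)$ and satisfy an explicit condition on finitely many abelian groups (Definition \ref{def:thin}).

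\begin{thmC}
Let $S$ be commutative and LO, and let $\lambda\geq|S|+\aleph_0$. Then $\K$ is stable in $\lambda$ if and only if $\lambda^{<\gamma(S)}=\lambda$, $\lambda\geq c(S)$, and either $S$ is thin or $\lambda\geq 2^{\nu(S)+\aleph_0}$.
\end{thmC}

We do not obtain a closed formula of this kind for non-commutative monoids.

In Section \ref{sec:limit}, we show that two $\lambda$-limit models in one branch are isomorphic exactly when the cofinalities of their lengths are equal or are both at least $\gamma(S)$. This extends \cite[Theorem 4.17]{FHM}, which concerns a single branch, cardinals $\lambda\geq\beth_{\beth_{(2^\kappa)^+}}$, and a set-theoretic hypothesis.

\section{Preliminaries and Basic Results}\label{sec:prelim}

Throughout, $S$ is a monoid and $\kappa=|S|+\aleph_0$. Our terminology follows \cite{FHM}.

\subsection{Acts}\label{sub:acts}
An \emph{act} is a non-empty set with a unital left action of $S$. Left ideals may be empty. We write $c(S)$ for the number of \emph{left congruences}, that is, congruences of the act $S$. If $S$ is LO, the subacts of a cyclic act form a chain. The \emph{amalgam over $D$} of a family of acts containing $D$ is their union after they have been made disjoint outside $D$. Here $D$ is a common subact or is empty.

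A \emph{pp-formula} is an existentially quantified finite conjunction of equations. Homomorphisms preserve pp-formulas, and in a product they are evaluated coordinatewise. We write $A\leq_pB$, and call $A$ \emph{pure} in $B$, if $A$ is a subact of $B$ and the inclusion also reflects pp-formulas. Retracts and elementary substructures are pure.

We will often attach a new generator to an act. For $a\in A$ and a left ideal $I$, let $A[a,I]$ be the pushout of the inclusion $I\to S$ and the map $I\to A$, $r\mapsto ra$. Let $z$ be the image of $1\in S$. Then $rz=ra$ for $r\in I$, while the elements $rz$ with $r\notin I$ are distinct and form the complement of $A$. Sending $z$ to $a$ defines a retraction, so $A\leq_pA[a,I]$.

\subsection{Abstract Elementary Classes}
Let $\K$ be the class of acts ordered by $\leq_p$. Two acts lie in the same \emph{branch} if they embed purely into a common act. In that case, they satisfy the same pp-sentences. The branch of the one-element act $\Theta$ is denoted by $\K_0$, and it contains $A\sqcup\Theta$ for every act $A$.

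\begin{fact}[{\cite[Lemma 2.6 and Fact 2.10]{FHM}}]
The class $\K$ and all its branches are AECs with amalgamation, no maximal models, and L\"owenheim--Skolem number $\kappa$. Each branch has joint embedding.
\end{fact}

Let $M\leq_pN_i$ and $a_i\in N_i$ for $i=1,2$. The elements $a_1,a_2$ have the same \emph{Galois type} over $M$ if there are pure embeddings $g_i:N_i\to C$ that agree on $M$ and satisfy $g_1(a_1)=g_2(a_2)$. They then satisfy the same pp-formulas with parameters in $M$. The set of Galois types over $M$ is $\gS(M)$, and it has size at most $2^{|M|+\kappa}$. A class is \emph{stable in} $\lambda\geq\kappa$ if $|\gS(M)|\leq\lambda$ for all its members $M$ of size $\lambda$.

\subsection{Tree Formulas}

\begin{definition}
The \emph{tree formulas} are the smallest set of formulas in one free variable $x$ that contains all equations $sx=tx$, is closed under conjunction, and contains
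\[
\exists y\,(sy=tx\wedge\varphi(y))
\]
whenever it contains $\varphi$ and $s,t\in S$. The \emph{tree type} $\ttp(a;A)$ is the set of tree formulas that $a$ satisfies in $A$. Let $\pi(S)$ be the number of tree types. For a branch $\K'$, let $\pi(\K')$ be the number of tree types realized in members of $\K'$.
\end{definition}

Tree formulas are closed under substituting $tx$ for $x$, so $\ttp(a;A)$ determines $\ttp(ta;A)$. It also determines $\ker a=\{(s,t)\mid sa=ta\}$. Induction on formulas gives $\ttp(a;A\sqcup B)=\ttp(a;A)$. Hence
\[
c(S)\leq\pi(S)=\pi(\K_0)\leq2^\kappa.
\]

Call a family of tree formulas \emph{independent} if no member follows, in all acts, from finitely many of the others.

\begin{lemma}\label{lem:indep}
If there is an independent family of $\tau$ tree formulas, then $\pi(S)\geq2^\tau$.
\end{lemma}

\begin{proof}
By compactness, for each $i<\tau$ there is a pointed act $(A_i,a_i)$ in which only the $i$th formula fails. In $\prod_{i\in X}(A_i,a_i)$, exactly the formulas indexed by $X$ fail.
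\end{proof}

The next lemma is related to Mustafin's analysis of acts over LO monoids \cite{Mustafin} and to Stepanova's work on primitive normality (see \cite{SB}).

\begin{lemma}\label{lem:normal}
Let $S$ be LO. Every pp-formula in $x_1,\dots,x_n$ is equivalent, in all acts, to a conjunction of equations $sx_i=tx_j$, tree formulas $\varphi(x_i)$, and sentences $\exists y\,\varphi(y)$ with $\varphi$ a tree formula.
\end{lemma}

\begin{proof}
It suffices to treat $\exists y\,\psi(\overline x,y)$, where $\psi$ is such a conjunction. Conjuncts without $y$ move outside the quantifier, and those in $y$ alone combine into a tree formula $\varphi(y)$. The rest are equations $s_ky=t_kx_{i_k}$. If there are none, we are done. Otherwise, as $S$ is LO, we may assume that $s_k=r_ks_0$ for all $k$. Given $s_0y=t_0x_{i_0}$, the $k$th equation is equivalent to $r_kt_0x_{i_0}=t_kx_{i_k}$, which moves outside. What remains is the tree formula $\exists y\,(s_0y=t_0x_{i_0}\wedge\varphi(y))$.
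\end{proof}

A \emph{partial isomorphism} from $N_1$ to $N_2$ is the empty map, or an isomorphism $h:B_1\to B_2$ of subacts such that $\ttp(b;N_1)=\ttp(h(b);N_2)$ for all $b\in B_1$. Part (1) below is a variant of \cite[Theorem 2.16]{FHM}.

\begin{lemma}\label{lem:partial}
Let $S$ be LO, let $N_1,N_2$ lie in one branch, and let $h:B_1\to B_2$ be a partial isomorphism from $N_1$ to $N_2$.
\begin{enumerate}
\item The map $h$ extends to a pure embedding of $N_1$ into some $C\geq_pN_2$ with $|C|\leq|N_1|+|N_2|$.
\item Let $a_i\in N_i$ have the same tree type. Suppose that $sa_1\in B_1$ if and only if $sa_2\in B_2$, and that $h(sa_1)=sa_2$ in this case. Then $sa_1\mapsto sa_2$ extends $h$ to a partial isomorphism $B_1\cup Sa_1\to B_2\cup Sa_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify $B_1$ with $B_2$ through $h$, and let $C$ be the amalgam of $N_1$ and $N_2$ over this set. By Lemma \ref{lem:normal}, $h$ preserves and reflects pp-formulas. By compactness, $h$ extends to a homomorphism from $N_1$ into an elementary extension $N_2^*$ of $N_2$. This gives a homomorphism $C\to N_2^*$ fixing $N_2$, so $N_2\leq_pC$. By symmetry, $N_1\leq_pC$.

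(2) The extension is well defined and bijective because $\ker a_1=\ker a_2$. Moreover, $sa_1$ and $sa_2$ have the same tree type.
\end{proof}

\section{Stability Cardinals}

We first express the spectrum through $\gamma(S)$ and $\pi(S)$. We then study $\pi(S)$ for countable monoids and for commutative monoids.

\subsection{Stability Spectrum}\label{sub:spectrum}
A \emph{path} of a tree is a chain that meets every level. For an infinite regular cardinal $\mu$, let $\lambda^{\langle\mu\rangle}$ be the supremum of the numbers of paths of trees with height $\mu$ and at most $\lambda$ nodes. The use of such powers to count types is due to Shelah \cite{Sh00}. Put
\[
T(\lambda)=\lambda+\sup\{\lambda^{\langle\mu\rangle}\mid \mu<\gamma(S)\text{ infinite and regular}\}.
\]

\begin{lemma}\label{lem:upper}
Let $S$ be LO, and let $M$ be an act of size $\lambda\geq\kappa$ in a branch $\K'$. Then $|\gS(M)|\leq\pi(\K')+T(\lambda)$.
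\end{lemma}

\begin{proof}
For $a$ in a pure extension of $M$, the \emph{trace} of $a$ is the homomorphism $s\mapsto sa$ from the left ideal $\{s\mid sa\in M\}$ to $M$. By Lemma \ref{lem:partial}, the tree type and the trace determine the Galois type. So it suffices to show that there are at most $T(\lambda)$ traces.

There are at most $\lambda$ homomorphisms from principal left ideals to $M$. Well-order them in type at most $\lambda$. Given a trace $f$, let $p_\alpha$ be the first such homomorphism that is contained in $f$ and properly contains $p_\beta$ for all $\beta<\alpha$. Continue for as long as possible. The sequence increases in the well-order, so its length $\delta$ is at most $\lambda$. Since $S$ is LO, its union is $f$. Also, $p_\alpha$ determines all earlier terms, because the same procedure applied to $p_\alpha$ produces them.

At most $\lambda$ traces have $\delta$ zero or a successor. Suppose that $\delta$ is a limit of cofinality $\mu$. The domain of $f$ then needs $\mu$ generators, so $\mu<\gamma(S)$. Fix an increasing cofinal sequence $(\alpha_i)_{i<\mu}$ in $\delta$. As $f$ ranges over the traces of length $\delta$, the values of $p_{\alpha_i}$ form the $i$th level of a tree with at most $\lambda$ nodes. Distinct traces give distinct paths. Summing over $\delta\leq\lambda$ gives the bound.
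\end{proof}

The constructions below adapt those used for instability in \cite{Mustafin,CFKMR,MR}. The additional point is that they can be carried out in any branch.

\begin{lemma}\label{lem:lower}
Let $\K'$ be a branch and $\lambda\geq\kappa$.
\begin{enumerate}
\item If $S$ is not LO, some $M\in\K'$ of size $\lambda$ has $|\gS(M)|=2^\lambda$.
\item Let $S$ be LO and $\mu<\gamma(S)$ be infinite and regular. If $P$ is the set of paths of a tree with height $\mu$ and at most $\lambda$ nodes, some $M\in\K'$ of size $\lambda$ has $|\gS(M)|\geq|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $A\in\K'$ of size $\lambda$. If an act $N$ maps homomorphically to $S$, then it maps to $A$. So $A$ is a retract of $A\sqcup N$, and $A\sqcup N\in\K'$. By L\"owenheim--Skolem, it suffices to find such an $N$ with the required number of pp-types over at most $\lambda$ parameters. In both cases, $N$ is a quotient of a free act $S\times P$ by a congruence that respects the projection to $S$.

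(1) Choose $s\notin St$ with $t\notin Ss$, and let $P=\{(X,i)\mid i\in X\subseteq\lambda\}$. Identify $(r,X,i)$ with $(r,X',i')$ when
\[
(r\in St\text{ or }X=X')\quad\text{and}\quad(r\in Ss\text{ or }i=i').
\]
The class $b_X$ of $(s,X,i)$ depends only on $X$, and the class $c_i$ of $(t,X,i)$ depends only on $i$. If the class $z$ of $(r,X',i')$ satisfies $sz=b_X$ and $tz=c_i$, then $X'=X$ and $i'=i$. Thus $\exists z\,(sz=b_X\wedge tz=c_i)$ holds exactly when $i\in X$.

(2) Some left ideal needs at least $\mu$ generators, so there is a strictly increasing chain $(Ss_\alpha)_{\alpha<\mu}$. Identify $(r,\eta)$ with $(r,\eta')$ when $\eta=\eta'$, or when $r\in Ss_\alpha$ and $\eta(\alpha)=\eta'(\alpha)$ for some $\alpha$. This is a congruence; for transitivity, take the smaller of the two witnessing ordinals. Let $a_\eta$ be the class of $(1,\eta)$. Then $s_\alpha a_\eta=s_\alpha a_{\eta'}$ exactly when $\eta(\alpha)=\eta'(\alpha)$. So there are at most $\lambda$ elements $s_\alpha a_\eta$, and the $a_\eta$ have distinct pp-types over them.
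\end{proof}

\begin{theorem}\label{thm:spectrum}
Let $\K'$ be a branch and $\lambda\geq\kappa$. Then
\[
\sup\{|\gS(M)|\mid M\in\K',\ |M|=\lambda\}=
\begin{cases}\pi(\K')+T(\lambda)&\text{if $S$ is LO},\\ 2^\lambda&\text{otherwise.}\end{cases}
\]
Consequently, $\K'$ is stable in $\lambda$ if and only if $S$ is LO, $\lambda^{<\gamma(S)}=\lambda$, and $\lambda\geq\pi(\K')$. Both statements hold for $\K$, with $\pi(S)$ in place of $\pi(\K')$.
\end{theorem}

\begin{proof}
Let $M\in\K'$ have size $\lambda$. By joint embedding, every tree type of $\K'$ is realized in a pure extension of $M$. So $|\gS(M)|\geq\pi(\K')+\lambda$, and the formula follows from Lemmas \ref{lem:upper} and \ref{lem:lower}.

Clearly $T(\lambda)\leq\lambda^{<\gamma(S)}$. Suppose that $\lambda^{<\gamma(S)}>\lambda$, and let $\mu<\gamma(S)$ be least with $\lambda^\mu>\lambda$. Then $\lambda^{<\mu}=\lambda$, and $\mu$ is regular because $\lambda^\mu=(\lambda^{<\mu})^{\cf\mu}$. The tree ${}^{<\mu}\lambda$ shows that $T(\lambda)>\lambda$. Hence $T(\lambda)=\lambda$ if and only if $\lambda^{<\gamma(S)}=\lambda$. The last statement follows from $\pi(\K')\leq\pi(\K_0)=\pi(S)$.
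\end{proof}

\begin{remark}
All branches therefore have the same stability cardinals from $2^\kappa$ on. Below $2^\kappa$ they can differ. If $S$ is a group, a tree type is determined by the stabilizer, so $\pi(S)$ is the number of subgroups. For $S=\bigoplus_\omega\mathbb Z/2$, the branch of free acts is $\aleph_0$-stable, while $\K_0$ is first stable in $2^{\aleph_0}$.
\end{remark}

\subsection{Countable Monoids}\label{sub:countable}
We begin with two sources of many tree types. Neither requires $S$ to be countable.

\begin{lemma}\label{lem:many}
We have $\pi(S)\geq2^{\aleph_0}$ in each of the following cases.
\begin{enumerate}
\item There are $e_n,d_n\in S$ with $e_nd_n=d_n$, $d_{n+1}\in d_nS$, and $d_n\notin Se_{n+1}d_n$ for all $n<\omega$.
\item There is $u\in S$ with $u^nS\neq u^{n+1}S$ for all $n<\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $k<\omega$ and $X\subseteq k$. We construct an act $A$ and elements $a_n\in d_nA$ for $n\leq k$ such that, for $n<k$, we have $a_{n+1}=e_{n+1}a_n$, and $a_n=a_{n+1}$ exactly when $n\in X$.

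Start with $A=S$ and $a_k=d_k$, and work downwards. Given $a_{n+1}\in d_{n+1}A$, we have $e_{n+1}a_{n+1}=a_{n+1}$ and $a_{n+1}=d_nb$ for some $b$. If $n\in X$, put $a_n=a_{n+1}$. Otherwise, pass to $A[b,Se_{n+1}d_n]$ and put $a_n=d_nz$, which is a new element. This shows that the equations $e_{n+1}\cdots e_1x=e_n\cdots e_1x$ are independent, and Lemma \ref{lem:indep} applies.

(2) Suppose first that the chain $(Su^n)$ is also strictly decreasing. We imitate Ulm sequences in abelian groups. Say that $a$ has \emph{height} $h$ if $a\in u^hA\setminus u^{h+1}A$. Given $h_0<\dots<h_k$, start with $A=S$ and $a_k=u^{h_k}$. If $a_{i+1}$ has height $h_{i+1}$, write $a_{i+1}=u^{h_i+1}b$, pass to $A[b,Su^{h_i+1}]$, and put $a_i=u^{h_i}z$. Then $ua_i=a_{i+1}$, and old heights are unchanged by purity. The element $a_i$ is new, so it is divisible by $u^{h_i+1}$ only if $u^{h_i}\in u^{h_i+1}S$. Thus $a_i$ has height $h_i$. By compactness, every strictly increasing sequence occurs as the sequence of heights of $a,ua,u^2a,\dots$ for some $a$. This sequence is determined by the tree type of $a$.

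Otherwise, some positive power $w$ of $u$ satisfies $w=rw^2$ for some $r$. Then $r^nw^{n+1}=w$ for all $n$. If (1) applies to $d_n=w^{2n+1}$ and $e_n=w^{2n}r^{2n}$, we are done. If not, there are $m\geq1$ and $c\in S$ with $w^m=cew^m$, where $e=w^{m+1}r^{m+1}$.

In any act $A$, put $A_j=w^jA$ and $D=A_{m+1}\setminus A_{m+2}$. The map $e$ is injective on $A_m$, takes values in $A_{m+1}$, and fixes $A_{m+2}$ pointwise. So it maps $A_m\setminus A_{m+2}$ injectively into $D$. The map $w$ is a bijection from $A_m\setminus A_{m+1}$ onto $D$, with inverse $r$. Hence $g_0=e$ and $g_1=er$ map $D$ into $D$ with disjoint images, and they have left inverses $c$ and $wc$ on $D$.

For a product $g$ of these maps, with corresponding left inverse $g'$, we have $x\in gD$ if and only if $g'x\in D$ and $gg'x=x$. This is a Boolean combination of tree formulas. Since $D\neq\varnothing$ when $A=S$, compactness gives, for every $\eta\in2^\omega$, an element lying in all the sets $g_{\eta(0)}\cdots g_{\eta(k)}D$. These elements have distinct tree types.
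\end{proof}

\begin{prop}\label{prop:finiteideals}
If $S$ is LO and weakly noetherian and $\pi(S)<2^{\aleph_0}$, then $S$ has finitely many left ideals.
\end{prop}

\begin{proof}
Suppose not. Let $U$ be the set of elements that lie in only finitely many left ideals. The non-empty left ideals are principal and well-ordered by reverse inclusion, and $U$ consists of the generators of the first $\omega$ of them. The set $U$ is closed under products, because each left ideal between $Sts$ and $Ss$ is the image under $r\mapsto rs$ of a left ideal containing $t$.

We claim that each $u\in U$ has a positive power $w$ such that $Sw$ is generated by an idempotent. By Lemma \ref{lem:many}(2), we can choose $w$ with $w=w^2v$ for some $v$. Put $e=wv$. Then $w=we^n$ for all $n$, and $w\in U$, so the chain $(Se^n)$ stabilizes. So does $(e^nS)$, again by Lemma \ref{lem:many}(2). Hence some positive power $e^N$ lies in $Se^{2N}\cap e^{2N}S$. By Green's theorem, $e^N$ lies in a subgroup, say with identity $f$.

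We have $wf=we^Nf=w$ and $f=wv'$ for some $v'$. The elements $p=fw$ and $q=fv'f$ of $fSf$ satisfy $pq=f$. Choose $n\geq1$ and $y$ with $q^n=q^{n+1}y$. Multiplying on the left by $p^n$ gives $f=qy$, so $qp=qpqy=qy=f$. Thus $f\in Sw$ and $Sw=Sf$, as claimed.

It follows that there are idempotents $e_n$ with $(Se_n)$ strictly decreasing. Put $f_0=e_0$ and $f_{n+1}=f_ne_{n+1}$. By induction, $f_n$ is an idempotent generator of $Se_n$, and $f_nf_{n+1}=f_{n+1}f_n=f_{n+1}$. Lemma \ref{lem:many}(1), with both sequences equal to $(f_n)$, gives a contradiction.
\end{proof}

\begin{fact}[\cite{ET}]\label{fact:ET}
A quasi-order with no infinite set of pairwise incomparable elements is a finite union of upward directed subsets.
\end{fact}

\begin{prop}\label{prop:fg}
Let $S$ be a countable LO monoid with finitely many left ideals and $\pi(S)<2^{\aleph_0}$. Then every tree type is realized in a finitely generated act.
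\end{prop}

\begin{proof}
The subacts of a cyclic act are cyclic and form a finite chain. Call their number its \emph{length}. Lengths are bounded by the number of left ideals.

Fix a finitely generated act $C$. An extension $B$ of $C$ is \emph{attached} if $Sb$ meets $C$ for every $b\in B$. The \emph{root} of $b\in B\setminus C$ is the least subact of $Sb$ not contained in $C$. Its length is one more than that of $Sb\cap C$. A \emph{twig} is an attached extension with exactly one root. If $sb\notin C$, then $sb$ and $b$ have the same root, so every attached extension is an amalgam of twigs over $C$.

Write $B\equiv_CB'$ if $B$ and $B'$ satisfy the same pp-sentences with parameters in $C$. For attached $B$, the tree types of the generators of $C$ determine the $\equiv_C$-class. This follows from Lemma \ref{lem:normal}, since $\exists y\,\varphi(y)$ holds in $B$ exactly when $\exists y\,(sy=c\wedge\varphi(y))$ holds for some $s\in S$ and $c\in C$. So attached extensions fall into fewer than $2^{\aleph_0}$ classes.

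\smallskip\noindent\emph{Claim.} For every attached $A$, there is an attached $A'\equiv_CA$ with finitely many roots, each having the length of some root of $A$.
\smallskip

In proving the claim, all maps are homomorphisms fixing $C$, and amalgams and finite presentations are taken over $C$. Let $Q$ be the set of isomorphism types of finitely presented twigs $P$ such that $P$ maps to $A$ and every map $P\to A$ sends $P\setminus C$ outside $C$. This set is countable. Quasi-order it by the existence of a map. We need two observations.

(i) \emph{A finitely presented attached $P$ that maps to $A$ also maps to a finite amalgam of members of $Q$.} Use induction on the finite number of cyclic subacts of $P$ not contained in $C$. A relation between generators in different twigs has its value in $C$, and so can be split into two relations. Thus the twigs of $P$ are finitely presented, and we may assume that $P$ is a twig. If $P\notin Q$, some map to $A$ sends an element $b\notin C$ to an element $c\in C$. Add the relation $b=c$ and apply the induction hypothesis.

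(ii) \emph{A map from $P\in Q$ to an amalgam of members of $Q$ sends $P\setminus C$ outside $C$, and hence into one member.} The first part holds because the amalgam maps to $A$. For the second, let $y$ generate the root of $P$. Then $y\in Sb$ for all $b\in P\setminus C$, so the images of $b$ and $y$ have the same root.

The existence of a map from $P\in Q$ is a pp-sentence over $C$. By (ii), the subsets of an infinite antichain in $Q$ would therefore give $2^{\aleph_0}$ inequivalent amalgams. So Fact \ref{fact:ET} covers $Q$ by finitely many directed sets. In each, take a cofinal sequence $P_0\to P_1\to\cdots$ and form its colimit. By (ii) and its proof, the colimit is a twig. A map that sends the complement of $C$ outside $C$ preserves $Sb\cap C$, so the root of this twig has the length of a root of $A$.

Let $A'$ be the amalgam of these twigs. A pp-sentence over $C$ true in $A'$ holds in a finite amalgam of members of $Q$, and hence in $A$. Conversely, one true in $A$ holds in a finitely presented attached extension that maps to $A$: take its equations as relations, together with one relation attaching each witness to $C$. By (i), it holds in $A'$. This proves the claim.

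Now let $a\in A$ and $C=Sa$. The elements $b$ with $Sb\cap C\neq\varnothing$ form a coproduct summand of $A$, so we may assume that $A$ is attached. Replace $A$ by $A'$, enlarge $C$ by the finitely many roots of $A'$, and repeat. The tree type of $a$ never changes, $C$ stays finitely generated, and the least length of a root increases in each round. After finitely many rounds no root remains, and the act equals $C$.
\end{proof}

\begin{theorem}\label{thm:countable}
For a countable monoid $S$, the following are equivalent.
\begin{enumerate}
\item $\K$ is stable in every infinite cardinal.
\item $\K$ is stable in some infinite $\lambda<2^{\aleph_0}$.
\item $S$ is LO, has finitely many left ideals and countably many left congruences, and every tree type is realized in a finitely generated act.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Since $\lambda^{\aleph_0}>\lambda$, Theorem \ref{thm:spectrum} shows that $S$ is LO and weakly noetherian and that $c(S)\leq\pi(S)<2^{\aleph_0}$. The left congruences form a closed subset of $2^{S\times S}$, so there are countably many. Propositions \ref{prop:finiteideals} and \ref{prop:fg} give the rest of (3).

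Assume (3). An act $B\cup Sy$ is determined by $B$, the congruence $\ker y$, and at most one relation $sy=b$, because $Sy\cap B$ is cyclic or empty. By induction on the number of generators, there are countably many finitely generated acts up to isomorphism. So $\pi(S)\leq\aleph_0$, and Theorem \ref{thm:spectrum} gives (1).
\end{proof}

\begin{prop}
If $S$ is finite and LO, then $\pi(S)$ is finite, so $\K$ is stable in every infinite cardinal.
\end{prop}

\begin{proof}
Let $\varphi\in\ttp(a;A)$, and let $P$ be the finite subact generated by $a$ and witnesses for $\varphi$. The cyclic subacts of $P$ form a rooted tree of height at most $|S|$. Choose a generator for each, including $a$. Then $P$ is presented by the equations in one generator and one equation $sy=y'$ for each edge. So the existence of a homomorphism from $P$ sending $a$ to $x$ is expressed by a tree formula of quantifier depth at most $2|S|$. This formula lies in $\ttp(a;A)$ and implies $\varphi$. Up to equivalence, there are finitely many formulas of that depth.
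\end{proof}

\subsection{Commutative Monoids}\label{sub:comm}
In this subsection, $S$ is commutative and LO. An element $s$ is \emph{regular} if $Ss=Ss^2$, or equivalently if $Ss$ is generated by an idempotent. So $\nu(S)$ counts the ideals $Ss$ with $s$ non-regular. The \emph{cut} of a non-regular $s$ is the set $F$ of idempotents $f$ with $fs=s$. It is closed under products, and every idempotent outside $F$ lies in $Ss$.

Let $F$ be a cut, and let $J_F$ be the ideal generated by the idempotents outside $F$. For an act $A$, form a quotient $A_F$ in two steps. First identify $a$ with $a'$ whenever $fa=fa'$ for some $f\in F$. Then, if $J_F\neq\varnothing$, collapse the image of $J_FA$ to a point $\theta$. Write $a_F$ for the image of $a$. The quotient $S_F$ is a monoid, and $A_F$ is an $S_F$-act.

Each element of $S$ is of exactly one of three kinds: it divides a member of $F$, it is non-regular with cut $F$, or it lies in $J_F$. The first kind gives the group of units of $S_F$, which is
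\[
G_F=\varinjlim_{f\in F}G_f,
\]
where $G_f$ is the maximal subgroup of $S$ with identity $f$. Elements of the other two kinds are fixed by $F$. Hence those of the second kind remain distinct and non-regular in $S_F$, with the same divisibility among them. Thus the only idempotents of $S_F$ are $1$ and possibly $\theta$, and $\nu(S)=\sum_F\nu(S_F)$.

\begin{definition}\label{def:thin}
An abelian group is \emph{narrow} if it is torsion, has finitely many non-trivial primary components, and each of them is finite or a Pr\"ufer group $\mathbb Z(p^\infty)$. The monoid $S$ is \emph{thin} if $\nu(S)$ is finite and $G_F$ is narrow for every cut $F$.
\end{definition}

Our first lemma reduces the counting of tree types to the monoids $S_F$.

\begin{lemma}\label{lem:local}
The tree type of $a\in A$ is determined by $\ker a$ and the types $\ttp(a_F;A_F)$. Hence $\pi(S)\leq c(S)\cdot\prod_F\pi(S_F)$.
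\end{lemma}

\begin{proof}
Define a \emph{cone}, recursively, to be a formula
\[
\exists y\,\Big(sy=x\wedge\varepsilon(y)\wedge\bigwedge_j\chi_j(t_jy)\Big),
\]
where $\varepsilon$ is a conjunction of equations, the $\chi_j$ are cones, and $t_j\notin Ss$. A conjunct with $t_j=rs$ could be moved outside as $\chi_j(rx)$. By induction, every tree formula is therefore equivalent, with no additional quantifiers, to a conjunction of equations and formulas $\chi(tx)$ with $\chi$ a cone.

Suppose that $(A,a)$ and $(B,b)$ have the same data. Then so do $(A,ta)$ and $(B,tb)$. Arguing by induction on the number of quantifiers, it suffices to take a cone $\chi(x)=\exists y\,(sy=x\wedge\varphi(y))$ true of $a$ and show that it is true of $b$.

Suppose first that $ea=a$ for some idempotent $e=ss'$. Then also $eb=b$. Multiplication by $e$ is an endomorphism of every act, so $\chi(x)$ is equivalent to $\varphi(s'x)$ whenever $ex=x$. The induction hypothesis applies.

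Otherwise, $s$ is non-regular. Let $F$ be its cut. The idempotents fixing $a$, and hence those fixing $b$, are exactly the members of $F$. It follows that $b_F\neq\theta$. Since $\chi(a_F)$ holds in $A_F$, the formula $\chi(b_F)$ holds in $B_F$. Let $y_i$ be the quantified variables of $\chi$, and lift their witnesses to elements $b_i\in B$.

Call $sy=x$, and the corresponding equation in each subcone, a \emph{linking} equation. The condition $t_j\notin Ss$ gives $s\in St_j$. By induction along the cone, the linking equations imply that $x$ is a fixed multiple of each of their sides. In particular, they imply $x=w_iy_i$ for suitable $w_i\in S$, and none of them has value $\theta$ in $B_F$.

An equation whose value in $B_F$ is not $\theta$ holds in $B$ after multiplication by a member of $F$. So, for one $f\in F$, the elements $fb_i$ and $fb=b$ satisfy all such equations of $\chi$. Any other equation has the form $ry_i=r'y_i$ and has value $\theta$. As $b_F\neq\theta$, neither $r$ nor $r'$ divides $w_i$, so $r=qw_i$ and $r'=q'w_i$. Given the linking equations, this equation says that $qx=q'x$. That holds for $a$, and therefore for $b$. Hence $\chi(b)$ holds in $B$.
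\end{proof}

We use the following standard results.

\begin{fact}\label{fact:standard}\
\begin{enumerate}
\item An abelian group of uncountable size $\mu$ has $2^\mu$ subgroups. A torsion abelian group with finitely many elements of prime order is a finite direct sum of cyclic and Pr\"ufer groups \cite{Fuchs}.
\item Finite products and monotone images of well-quasi-orders are well-quasi-orders. So is the set of finite subsets of a well-quasi-order, where $X\leq Y$ if each member of $X$ is below a member of $Y$ \cite{Higman}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:narrow}
Let $F$ be a cut with $\nu(S_F)$ finite. If $G_F$ is narrow, then $\pi(S_F)\leq\aleph_0$. Otherwise, $\pi(S_F)\geq2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Put $G=G_F$, and let $u$ generate the ideal of non-units of $S_F$. Some power of $u$ is regular, so $S_F=G\cup Gu\cup\dots\cup Gu^n\cup\{\theta\}$, where $n\geq1$ and $u^n\neq u^{n+1}=\theta$.

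Suppose that $G$ is not narrow. Then it has pairwise incomparable cyclic subgroups $\langle g_k\rangle$, $k<\omega$. This is clear if $G$ contains $\mathbb Z$ or has infinitely many elements of prime order. Otherwise, $G$ contains $\mathbb Z(p^\infty)\oplus\mathbb Z/p$ for some $p$, and we take $g_k=(p^{-k},1)$. For $X\subseteq\omega$, consider
\[
A_X=\{\theta,a\}\sqcup\coprod_{k\in X}G/\langle g_k\rangle.
\]
Let $G$ act naturally on the cosets and fix $a$ and $\theta$. Let each element of $Gu$ send all cosets to $a$, and send $a,\theta$ to $\theta$. Let all other elements act as the constant $\theta$. Then $a$ satisfies $\exists y\,(uy=x\wedge g_ky=y)$ exactly when $k\in X$.

Suppose that $G$ is narrow. Then $G$ is countable. Its finitely generated subgroups form a finite product of finite posets and copies of $\omega$, and so a well-quasi-order. Order formulas by $\psi\leq\psi'$ if $\psi'$ implies $\psi$. Let $\Psi_0$ consist of the conjunctions of equations $gx=x$ with $g\in G$. Let $\Psi_{k+1}$ consist of the conjunctions of one member of $\Psi_0$ and finitely many formulas $\exists y\,(uy=x\wedge\psi(y))$ with $\psi\in\Psi_k$. Each $\Psi_k$ is well-quasi-ordered by Fact \ref{fact:standard}(2). A member of $\Psi=\bigcup_k\Psi_k$ of quantifier depth greater than $n$ is equivalent to $x=\theta x$. So $\Psi$ is well-quasi-ordered.

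Every tree formula is equivalent to some $\bigwedge_{i\leq n}\psi_i(u^ix)$ with $\psi_i\in\Psi$. Indeed, an equation $gu^ix=g'u^jx$ says that $g^{-1}g'$ fixes $u^ix$ if $i=j$, and that $u^ix=\theta u^ix$ if $i<j$. Substituting $gx$ for $x$ changes nothing, since $g$ acts as an automorphism. Substituting $ux$ shifts the indices, and every pp-formula holds of $\theta x$. Finally,
\[
\exists y\,\Big(uy=x\wedge\bigwedge_{i}\psi_i(u^iy)\Big)\iff\exists y\,(uy=x\wedge\psi_0(y))\wedge\bigwedge_{i\geq1}\psi_i(u^{i-1}x).
\]
These operations and conjunction generate all tree formulas. So the tree formulas form a countable well-quasi-order. A tree type is downward closed, and hence is determined by finitely many minimal elements of its complement.
\end{proof}

\begin{lemma}\label{lem:nu}
If $\nu(S)$ is infinite, then $\pi(S)\geq2^{\nu(S)}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the monoid of principal ideals, written additively with $0=S$. It is linearly ordered by reverse inclusion, and $a\leq b$ exactly when $b\in a+\Lambda$. Say that $w$ \emph{fixes} $a$ if $a+w=a$. In that case, $w$ fixes everything above $a$. Call $X\subseteq\Lambda\setminus\{0\}$ \emph{spread} if $b+a<2a$ whenever $b<a$ are in $X\cup\{0\}$.

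\smallskip\noindent\emph{Step 1: a spread set gives an independent family.} Choose a generator $s_a$ for each $a\in\Lambda$, and let $\varphi_a(x)$ be $\exists y\,(s_a^2y=s_ax)$. Fix $a\in X$ and a finite $X_0\subseteq X\setminus\{a\}$. Let $b$ be the largest member of $X_0\cup\{0\}$ below $a$. Form an act from $S$ by collapsing the ideal $\{r\mid Sr>a+b\}$ to a point, if it is non-empty. Consider $x=s_b$.

The formula $\varphi_a$ fails, as $a+b<2a$. For $a'\leq b$, the formula $\varphi_{a'}$ holds, as $a'+b\geq2a'$. Let $a'=a+w>a$ be in $X$. If $w$ fixed $a+b$, it would fix $a+a'$, giving $2a'=a+a'$. So $a'+b>a+b$, the element $s_{a'}x$ is the collapsed point, and $\varphi_{a'}$ holds. By Lemma \ref{lem:indep}, it now suffices to find a spread set of size $\nu(S)$.

\smallskip\noindent\emph{Step 2: reduction to one cut.} If $b<a$ have non-regular generators with different cuts, an idempotent lies between them, so $b+a=a<2a$. We may therefore choose a spread set for each cut separately. If $\nu(S_F)$ is finite, a singleton will do. Spread sets lift from $S_F$ to $S$, so we may assume that $S=S_F$ and that $\Lambda$ is infinite. The only idempotents of $\Lambda$ are now $0$ and possibly a largest element.

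Let $X$ contain one element from each fibre of the map $a\mapsto3a$ on $\{a\mid 2a<3a\}$. We check that $X$ is spread. Clearly $a<2a$ for $a\in X$. Suppose that $b<a=b+w$ are in $X$ and $a+b=2a$. Then $w$ fixes $2a$. If $b\leq w$, then $3a\leq2a+2w=2a$, which is false. If $w<b$, then $2a=a+b\leq3b$, so $w$ fixes $3b$ and $3a=3b$, which is also false.

If $2a=3a$, then $3a$ is idempotent. Hence $\tau=|\{3a\mid a\in\Lambda\}|$ is at most $|X|+2$. It remains to prove that $\tau=|\Lambda|$.

\smallskip\noindent\emph{Step 3: $\tau$ is infinite.} Suppose that $\Lambda$ has no least positive element. Then each $a>0$ is a sum of two positive elements, so $2b\leq a$ for some $b>0$. Iterating gives $b>0$ with $3b<a$, and so $\tau$ is infinite. Suppose instead that $u$ is the least positive element. Nothing lies strictly between $ku$ and $(k+1)u$. If $ku=(k+1)u$, then $ku$ is the largest element and $\Lambda$ is finite. So the multiples of $u$ are distinct, and again $\tau$ is infinite.

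\smallskip\noindent\emph{Step 4: $|\Lambda|\leq\tau$.} If $3w=3(w+d)$, then $d$ fixes $3w$. Consequently:
\begin{equation}\label{eq:small}
\text{if $3w\leq a$, then $a+w$ depends only on $a$ and $3w$, and }|[a,a+w]|\leq\tau.
\end{equation}
Make $\Lambda$ into a graph by joining $a$ to $a+w$ whenever $4w\leq a$. By \eqref{eq:small}, a vertex $b$ has at most $\tau$ neighbours above it.

To count its neighbours below, fix one of them, say $a<b=a+w$ with $4w\leq a$. Write $a=a_0+w$ with $a_0\geq3w$. If $b=a'+w'$ with $4w'\leq a'$ and $3w'=3w$, then $a'+w=b>a_0+w$. Hence $a'\in[a_0,a_0+w]\cup[a,a+w]$, a set of size at most $\tau$. There are at most $\tau$ values of $3w$. So every vertex has at most $\tau$ neighbours, and every component has size at most $\tau$.

For $b\in\Lambda$ and $n\geq1$, let $V(b,n)$ be the set of non-idempotent $a$ with $a\leq nb$ and $b\leq na$. We claim that it meets at most $m=8n^2$ components. Otherwise, take $a_0<\dots<a_m$ in $V(b,n)$ from different components, and write $a_{i+1}=a_i+d_i$. Then $4d_i>a_i\geq a_0$. With $d=\min_id_i$, we get $a_m\geq md\geq2n^2a_0\geq2a_m$, a contradiction.

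Thus each archimedean class $\{a\mid a\leq nb\text{ and }b\leq na\text{ for some }n\}$ has size at most $\tau$. Since $a$ and $3a$ lie in the same class, there are at most $\tau$ classes.
\end{proof}

Our last lemma shows that large groups contribute nothing beyond congruences.

\begin{lemma}\label{lem:cong}
Let $\mu$ be the supremum of the numbers of generators of the principal ideals of $S$. If $\mu$ is uncountable, then $c(S)\geq2^\mu$.
\end{lemma}

\begin{proof}
For a principal ideal $I$, let $H_I$ be the automorphism group of the act $I$. Its members are multiplications by elements of $S$. So $H_I$ is abelian, acts simply transitively on the generators of $I$, and has restriction maps $H_I\to H_{I'}$ for $I'\subseteq I$.

Call a family of subgroups $L_I\leq H_I$ \emph{compatible} if restriction maps $L_I$ into $L_{I'}$. A compatible family indexed by some of the principal ideals extends to all of them by taking the subgroups generated by the images. It then defines a congruence whose classes are the orbits of $L_I$ on the generators of $I$. Distinct families give distinct congruences. If some $H_I$ has size $\mu$, we are done by Fact \ref{fact:standard}(1).

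Otherwise, choose ideals $I_j$ for $j<\cf\mu$ such that the groups $H_j=H_{I_j}$ have sizes $\mu_j>\aleph_0+\sum_{i<j}\mu_i$ with supremum $\mu$. Write $i\prec j$ if $I_i\supsetneq I_j$. We seek an unbounded $U\subseteq\cf\mu$ and subgroups $K_j\leq H_j$ of size $\mu_j$, for $j\in U$, with this property: the subgroup $D_j\leq H_j$ generated by the images of the $K_i$ with $i\in U$ and $i\prec j$ has size less than $\mu_j$. Every choice of $D_j\leq L_j\leq D_jK_j$ is then compatible, and there are $\prod_{j\in U}2^{\mu_j}=2^\mu$ choices.

Call $j$ \emph{good} if, for every $k\prec j$, there is $i<j$ with $k\preceq i\prec j$. If the good indices are unbounded, let $U$ consist of them and put $K_j=H_j$. Each relevant map into $H_j$ factors through some $H_i$ with $i<j$, so $|D_j|<\mu_j$.

Otherwise, every sufficiently large $j$ has some $k\prec j$ such that all indices in the $\prec$-interval $[k,j)$ exceed $j$. Replace $k$ by the least ordinal in this interval. Then $k>j$, and all indices strictly between $k$ and $j$ under $\prec$ exceed $k$. Let $U$ be the unbounded set of indices $k$ so obtained. For each, choose a corresponding $j$ and let $K_k$ be the kernel of $H_k\to H_j$. It has size $\mu_k$, and it maps trivially to $H_i$ whenever $k\prec i$ and $i<k$. So only the groups $K_k$ with $k<i$ contribute to $D_i$.
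\end{proof}

\begin{theorem}\label{thm:comm}
Let $S$ be commutative and LO. Then
\[
\pi(S)+\aleph_0=\begin{cases}c(S)+\aleph_0&\text{if $S$ is thin},\\ c(S)+2^{\nu(S)+\aleph_0}&\text{otherwise.}\end{cases}
\]
Hence $\K$ is stable in $\lambda\geq\kappa$ if and only if $\lambda^{<\gamma(S)}=\lambda$, $\lambda\geq c(S)$, and either $S$ is thin or $\lambda\geq2^{\nu(S)+\aleph_0}$.
\end{theorem}

\begin{proof}
We always have $\pi(S)\geq c(S)$. If $S$ is thin, there are finitely many cuts, and Lemmas \ref{lem:local} and \ref{lem:narrow} give $\pi(S)\leq c(S)+\aleph_0$.

Suppose that $S$ is not thin. If $\nu(S)$ is infinite, Lemma \ref{lem:nu} gives the lower bound. If it is finite, some $G_F$ is not narrow. Every $S_F$-act is an $S$-act, so $\pi(S)\geq\pi(S_F)\geq2^{\aleph_0}$ by Lemma \ref{lem:narrow}.

For the upper bound, let $\mu$ be as in Lemma \ref{lem:cong}, and put $\mu'=\aleph_0+\mu+\sup_F|G_F|$. Then $\sum_F(|S_F|+\aleph_0)\leq\nu(S)+\mu'$, so Lemma \ref{lem:local} gives $\pi(S)\leq c(S)\cdot2^{\nu(S)+\mu'}$. Each $G_F$ is the union of a chain of subgroups of size at most $\mu$, so $|G_F|\leq(\mu+\aleph_0)^+$. Thus either $\mu'=\mu+\aleph_0$, or $\mu'=|G_F|>\aleph_0$ for some $F$. Lemma \ref{lem:cong}, applied to $S$ or to its quotient $S_F$, gives $2^{\mu'}\leq c(S)+2^{\aleph_0}$. This proves the formula, and Theorem \ref{thm:spectrum} gives the last statement.
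\end{proof}

\begin{example}\
\begin{enumerate}
\item For $(\mathbb N,+)$, the spectrum is $[2^{\aleph_0},\infty)$, although there are only countably many congruences.
\item Let $S=G\times\{1,u,\theta\}$, where $u^2=\theta$ is a zero. The spectrum is $[\aleph_0,\infty)$ for $G=\mathbb Z(2^\infty)$, and $[2^{\aleph_0},\infty)$ for $G=\mathbb Z$.
\item The products $\min(s,t)$ and $\max(0,s+t-1)$ on $[0,1]$ have the same ideals, and $\gamma(S)=\aleph_1$ for both. For the first, $\nu(S)=0$ and the congruences are the partitions into intervals, so the first stability cardinal is $2^{\aleph_0}$. For the second, $\nu(S)=2^{\aleph_0}$, so the first stability cardinal is $2^{2^{\aleph_0}}$.
\end{enumerate}
\end{example}

\section{Pure Injectivity and Limit Models}\label{sec:limit}

In this section, $S$ is an arbitrary LO monoid.

\subsection{Pure Injective Acts}
An act $A$ is \emph{pure injective} if homomorphisms into $A$ extend along pure embeddings. The criterion in \cite[Theorem 4.6]{FHM} tests this on all pure embeddings between acts of size at most $\kappa$. Lemma \ref{lem:normal}, combined with the classical argument for equational compactness \cite{Weglorz}, gives a test on left ideals.

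\begin{lemma}\label{lem:baer}
An act $A$ is pure injective if and only if the following holds. For every left ideal $I$, homomorphism $f:I\to A$, and set $p$ of tree formulas, the system $p(x)\cup\{sx=f(s)\mid s\in I\}$ has a solution in $A$ whenever each finite part does.
\end{lemma}

\begin{proof}
\noindent\underline{Necessity:} The system has a solution in an elementary extension of $A$, and this extension retracts onto $A$.

\noindent\underline{Sufficiency:} By Lemma \ref{lem:normal}, a finitely satisfiable set of pp-formulas in one variable over $A$ is equivalent to a set of tree formulas and equations $sx=a$. These equations define a homomorphism on a left ideal, so the set has a solution. Now let $B\leq_pC$. A homomorphism $B\to A$ preserves pp-formulas as evaluated in $C$. By what we just showed, any partial map from $C$ to $A$ with this property extends to one more element and keeps the property. A maximal extension is a homomorphism $C\to A$.
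\end{proof}

\subsection{Spectrum of Limit Models}
Let $\lambda\geq\kappa$, and let $\delta<\lambda^+$ be a limit ordinal. A \emph{$(\lambda,\delta)$-limit model over $M_0$} is the union of a continuous $\leq_p$-chain $(M_i)_{i<\delta}$ of acts of size $\lambda$ in which each $M_{i+1}$ is \emph{universal} over $M_i$. This means that every pure extension of $M_i$ of size $\lambda$ embeds purely into $M_{i+1}$ over $M_i$.

\begin{fact}[see \cite{SV,BM}]\label{fact:limit}
In an AEC with amalgamation, joint embedding, and no maximal models, $(\lambda,\delta)$-limit models exist in every stability cardinal $\lambda$. Two $\lambda$-limit models whose lengths have equal cofinality are isomorphic. If both are limit models over $M$, they are isomorphic over $M$.
\end{fact}

The pattern in the next theorem was found by Beard and Mazari-Armida \cite{BM} for AECs with a suitable independence relation. We identify the threshold for acts by a direct argument.

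\begin{theorem}
Let $\lambda\geq\kappa$. For $\ell=1,2$, let $N_\ell$ be a $(\lambda,\delta_\ell)$-limit model, and suppose that $N_1,N_2$ lie in the same branch.
\begin{enumerate}
\item $N_1$ is pure injective if and only if $\cf\delta_1\geq\gamma(S)$.
\item $N_1\cong N_2$ if and only if $\cf\delta_1=\cf\delta_2$ or both cofinalities are at least $\gamma(S)$. In that case, if both are limit models over $M$, they are isomorphic over $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an observation about a limit model $N=\bigcup_iM_i$. If a set of pp-formulas in one variable is finitely satisfiable in $N$ and has its parameters in one $M_i$, then it has a solution in $N$. Indeed, it has a solution in an elementary extension of $N$ of size $\lambda$, and this extension embeds purely into $M_{i+1}$ over $M_i$.

(1) If $\cf\delta_1\geq\gamma(S)$, the image of any left ideal in $N_1$ lies in one member of the chain. The observation and Lemma \ref{lem:baer} show that $N_1$ is pure injective.

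Suppose that $\mu=\cf\delta_1<\gamma(S)$. Fix a strictly increasing chain $(Ss_\alpha)_{\alpha<\mu}$. Passing to a cofinal subchain, write $N_1=\bigcup_{\alpha<\mu}M_\alpha$ with $M_{\alpha+1}$ universal over $M_\alpha$. We choose $b_\alpha\in M_{\alpha+1}\setminus M_\alpha$ such that $\{s_\beta x=b_\beta\mid\beta\leq\alpha\}$ has a solution in $N_1$. At stage $\alpha$, the earlier equations have a solution $c$ in an elementary extension $C$ of $N_1$ of size $\lambda$. Embed $C[c,\bigcup_{\beta<\alpha}Ss_\beta]$ purely into $M_{\alpha+1}$ over $M_\alpha$, and let $b_\alpha$ be the image of the new element $s_\alpha z$. The resulting system
\begin{equation}\label{eq:system}
\{s_\alpha x=b_\alpha\mid\alpha<\mu\}
\end{equation}
is finitely satisfiable in $N_1$. It has no solution, since a solution in $M_\alpha$ would give $b_\alpha\in M_\alpha$. So $N_1$ is not pure injective.

(2) \underline{Necessity:} By symmetry, suppose that $\mu=\cf\delta_1<\gamma(S)$ and $\cf\delta_2\neq\mu$. In a finitely satisfiable system of the form \eqref{eq:system} over $N_2$, we have $b_\beta\in Sb_\alpha$ for $\beta<\alpha$. So the first stage of the chain that contains $b_\alpha$ is a non-decreasing function of $\alpha<\mu$. It is bounded because $\cf\delta_2\neq\mu$. By the observation, every such system has a solution in $N_2$. This fails in $N_1$, so $N_1\not\cong N_2$.

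\noindent\underline{Sufficiency:} By Fact \ref{fact:limit}, we may assume that both cofinalities are at least $\gamma(S)$. Put $M=\varnothing$ if no common base is given. We run a back-and-forth construction of length $\lambda$, starting from the identity on $M$. It suffices to extend a partial isomorphism $h:B_1\to B_2$, where $B_\ell=M\cup SX_\ell$ and $|X_\ell|<\lambda$, to a given $a\in N_1$.

Let $I=\{s\mid sa\in B_1\}$ and $D=h(Ia)$. As $D$ has fewer than $\gamma(S)$ generators, it lies in some member $M_i\supseteq M$ of the chain for $N_2$. By Lemma \ref{lem:partial}(1), $h$ extends to a pure embedding $g:N_1\to C$ with $N_2\leq_pC$ and $|C|=\lambda$. Form the amalgam over $D$ of $C$ and $\lambda$ further copies of $C$. Each copy is a retract of this amalgam. Embed the amalgam purely into $M_{i+1}$ over $M_i$, and let $b_\xi$, for $\xi<\lambda$, be the images of the further copies of $g(a)$.

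Each $b_\xi$ has the tree type of $a$, and $sb_\xi=h(sa)$ for $s\in I$. The sets $Y_\xi=\{sb_\xi\mid s\notin I\}$ are pairwise disjoint and disjoint from $M_i$. Elements of different sets $Y_\xi$ generate incomparable subacts, so a cyclic subact meets at most one of these sets. Since $|X_2|<\lambda$, some $Y_\xi$ is disjoint from $B_2$. Lemma \ref{lem:partial}(2) now extends $h$ by $a\mapsto b_\xi$.
\end{proof}

\end{document}
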